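\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,mathtools,amssymb,natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theorem}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ball}[1]{\overline{B}_{#1}(\mu)}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Geometrical Smeariness on Spheres --\\ All Orders, Sharp Radii and Global Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sample Fr\'echet mean on a sphere can converge more slowly than $n^{-1/2}$ even if the data avoid a neighborhood of the antipode of the population mean. Eltzner found such examples, with a unique mean and rate $n^{-1/6}$, on $\Sp^m$ for $m\ge5$ and sufficiently small holes. For large holes, including the sharp threshold recently obtained by Pal, the corresponding results concern local means. We determine, for every dimension and every hole size, all orders to which the Fr\'echet function can vanish at a unique global mean. These are the even numbers up to $4\lfloor m/4\rfloor+2$, so the slowest rate that is common to all directions is $n^{-1/(8\lfloor m/4\rfloor+2)}$. The orders $4l$ and $4l+2$ share a critical support radius, which is the outermost node of a quadrature rule of Gauss--Radau type. At this radius only the order $4l+2$ occurs, and beyond it both occur with smooth densities. We find the asymptotics of the critical radii in high dimension. We also prove Eltzner's conjecture that the smeary local means of his ring and annulus models are global means.
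\end{abstract}

\section{Introduction}

The central limit theorem for Fr\'echet means on manifolds of \cite{BP05} requires a non-singular Hessian of the Fr\'echet function. Without it the sample mean may converge at a rate below $n^{-1/2}$. This behavior, called smeariness, was observed on the circle by \cite{HH15} and on all higher dimensional spheres by \cite{EH19}. In their examples the antipode of the mean lies in the support. General limit theorems that allow the support to meet the cut locus are given by \cite{HLW} and \cite{N26}.

\cite{E22} discovered that on spheres the antipode can be avoided. His main result, Theorem 3.1, concerns a point mass at the north pole combined with a uniform distribution on the southern hemisphere, from which a ball around the south pole is removed. For $m\ge5$ and a sufficiently small ball, a suitable mixture has a unique mean at which the Fr\'echet function vanishes to order four. His Theorem 3.3 gives smeary \emph{local} means with a support of radius $\pi/2+O(1/m)$, and his Conjecture 3.4 asserts that these means are global. (We use the numbering of the arXiv version.)

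Two later papers sharpen the local picture. \cite{T19} obtained local means of order four for rotation symmetric densities in all dimensions $m\ge4$, and excluded smeariness for such densities with a hole when $m=2,3$. \cite{P26} showed that a radius $S_m$, the zero of a fourth derivative already studied by Eltzner, is the sharp support threshold for densities with a local mean at which the Hessian vanishes. Neither paper proves that the means in its examples are global, and neither goes beyond order four. The distinction matters, because it is a global minimizer to which the sample mean converges.

Here we solve the problem for global means and for all orders. We show
\begin{itemize}
\item in Theorem \ref{thm:main} exactly which triples of dimension, support radius $r<\pi$ and order admit a smeary mean. The answer is the same for local and for unique global means. The largest order is $4\lfloor m/4\rfloor+2$.
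\item in Theorem \ref{thm:conj} that Eltzner's conjecture holds for every $m\ge4$ and on the whole parameter range in which the north pole is a local mean.
\item in Theorem \ref{thm:curse} that the first critical radius is $\frac\pi2+\frac{8}{\pi m}+O(m^{-2})$, while the higher ones exceed $\frac\pi2$ by $m^{-1/2}$ times the largest zero of a Hermite polynomial, to leading order.
\item in Proposition \ref{prop:needed} that the bound on the order disappears if there is no hole, or if one direction is allowed to be non-smeary.
\end{itemize}

The proofs rest on two facts. First, the iterated Laplacians of the squared distance belong to a Chebyshev system, so that the local question becomes a moment problem. Second, applying suitably shifted Laplacians to the Fr\'echet function never removes sign changes, and after $\lfloor m/2\rfloor$ steps a maximum principle limits their number. A second minimum would produce too many. The tools for this are classical: principal representations of moments \citep{KS66} and the variation diminishing property \citep{K68,PS}. We prove the forms that we need.

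Section \ref{sec:basics} contains the definitions, Section \ref{sec:spheres} the main results and Section \ref{sec:cons} the consequences for sample means. The supporting lemmas are proved in Appendix \ref{app}.

\section{Smeariness with a Hole}\label{sec:basics}

\subsection{Basic Notions}

Let $m\ge2$, and let $\Sp^m\subset\R^{m+1}$ be the unit sphere with north pole $\mu$, geodesic distance $d$ and uniform probability measure $\sigma$. We have $d^2(p,q)=\Phi(\ip pq)$ with $\Phi(t):=\arccos^2t$. The \emph{Fr\'echet function} of a random variable $X$ with law $\nu$ is
\[
F(p):=\int \Phi(\ip pq)\,d\nu(q).
\]
Its global minimizers are the \emph{Fr\'echet means} and its local minimizers are the \emph{local Fr\'echet means}. We say that $\nu$ has a \emph{hole} if it is supported in a closed ball $\Ball r$ with $r<\pi$.

A measure or function is \emph{rotation symmetric} if it is invariant under the orthogonal maps fixing $\mu$. We write $\theta=d(\mu,q)$ and $\psi=d(\mu,p)$ for polar angles, and we regard rotation symmetric functions of $p$ as functions of $\psi$. A \emph{ring} is a set $\{\theta=\theta_*\}$ with $0<\theta_*<\pi$. For a function $f$ on $(-1,1]$ we put
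\[
\nu(f):=\int f(\ip\mu q)\,d\nu(q).
\]
A rotation symmetric measure is determined by the law of $t=\cos\theta$. If this law has finite support, we call its atoms the \emph{nodes} of the measure.

\subsection{Orders and Critical Radii}

\begin{Def}[Order]\label{def:order}
The point $\mu$ is a local Fr\'echet mean of \emph{order} $\kappa$ if there are $c,C>0$ such that
\[
c\,d(p,\mu)^\kappa\le F(p)-F(\mu)\le C\,d(p,\mu)^\kappa
\]
for all $p$ near $\mu$. It is \emph{smeary} if $\kappa>2$.
\end{Def}

Smeariness thus refers to all directions at once. In the terminology of \cite{EH19}, a mean of order $\kappa$ is $(\kappa-2)$-smeary. The critical radii are defined through the spaces
\[
V_k:=\spn\{1,\ t\Phi'(t),\ t^2\Phi''(t),\ \dots,\ t^k\Phi^{(k)}(t)\}.
\]
These do not depend on $m$, and their elements are $\sigma$-integrable for $k\le m/2$ by Lemma \ref{lem:rec}.

\begin{Def}[Critical radii]\label{def:radii}
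For $1\le l\le\lfloor m/4\rfloor$ let $r_{m,l}$ be the smallest $r$ for which some probability measure $\nu$ on $\Ball r$ satisfies $\nu(f)=\sigma(f)$ for all $f\in V_{2l}$.
\end{Def}

By Lemma \ref{lem:quad} the minimum exists, and
\[
\frac\pi2<r_{m,1}<r_{m,2}<\dots<r_{m,\lfloor m/4\rfloor}<\pi .
\]
Exactly one rotation symmetric measure $\nu_l$ attains it. This measure consists of a point mass at $\mu$ and uniform distributions on $l$ rings, so it is the Gauss--Radau rule for $\sigma$ with respect to $V_{2l}$. By Lemma \ref{lem:first}, $r_{m,1}$ is the only zero in $(0,\pi)$ of
\begin{equation}\label{eq:G}
G(\theta):=3(m-3)\,\frac{1-\theta\cot\theta}{\sin^2\theta}+2(m-1)\,\theta\cot\theta-(3m-5).
\end{equation}
It is therefore the number called $\theta_{m,4}$ by \cite{E22} and $S_m$ by \cite{P26}.

\section{Geometrical Smeariness on Spheres}\label{sec:spheres}

\begin{Theorem}\label{thm:main}
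Let $m\ge2$, $0<r<\pi$ and $\kappa>2$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some random variable with values in $\Ball r$ has a local Fr\'echet mean of order $\kappa$ at $\mu$.
\item Some rotation symmetric random variable with values in $\Ball r$ has $\mu$ as its unique Fr\'echet mean, and this mean has order $\kappa$.
\item There is an integer $l$ with $1\le l\le\lfloor m/4\rfloor$ such that
\[
\kappa=4l\ \text{ and }\ r>r_{m,l},\qquad\text{or}\qquad \kappa=4l+2\ \text{ and }\ r\ge r_{m,l}.
\]
\end{enumerate}
If (c) holds with $r>r_{m,l}$, the random variable in (b) can be chosen to have a $C^\infty$ density. If (c) holds with $r=r_{m,l}$, then $\nu_l$ is the only law satisfying (b).
\end{Theorem}

\begin{proof}
Put $J=\lfloor m/2\rfloor$. Lemma \ref{lem:rec} provides a basis $1,B_1,\dots,B_J$ of $V_J$ with $\sigma(B_j)=0$, whose first $k+1$ elements span $V_k$.

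Assume (a), and let $\nu$ be the average of the given law over the orthogonal maps fixing $\mu$. This averages $F$ over each ring, so $\mu$ is a local mean of order $\kappa$ for $\nu$ as well. By Lemma \ref{lem:order}, $\kappa=2k$ for an integer $k$ with $2\le k\le J+1$, and $k=J+1$ is possible only for even $J$. Hence $l:=\lfloor k/2\rfloor$ satisfies $2\le 2l\le J$, that is, $1\le l\le\lfloor m/4\rfloor$. If $k=2l$, the same lemma gives $\nu(B_j)=0$ for $j<2l$ and $\nu(B_{2l})>0$. Then $r>r_{m,l}$ by Lemma \ref{lem:quad}(ii). If $k=2l+1$, it gives $\nu(B_j)=0$ for $j\le2l$. Then $r\ge r_{m,l}$, and equality forces $\nu=\nu_l$. This proves (c) and the last assertion.

Assume (c). For the measure $\nu_l$, the point $\mu$ is a local mean of order $4l+2$ by Lemma \ref{lem:quad}(iii), and it is the unique mean by Lemma \ref{lem:rings}. If $r>r_{m,l}$, Lemma \ref{lem:smooth} turns $\nu_l$ into smooth densities on $\Ball r$ with unique means of orders $4l$ and $4l+2$. This proves (b), and (b) trivially implies (a).
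\end{proof}

Thus the orders that are compatible with a hole are $4$ and $6$ for $4\le m\le7$, they are $4,6,8,10$ for $8\le m\le 11$, and so on. The restrictions also apply to local means that have no order in the sense of Definition \ref{def:order}, because the averaged measure always has one, by Lemma \ref{lem:order}. For any law with a hole and a local mean at $\mu$, the difference $F(p)-F(\mu)$ is therefore not $o(d(p,\mu)^{4\lfloor m/4\rfloor+2})$, and the Hessian can vanish only if $m\ge4$ and the support radius is at least $r_{m,1}$.

We turn to the two models of \cite{E22}. Both have the form
\begin{equation}\label{eq:model}
\nu=(1-\alpha)\delta_\mu+\alpha U,\qquad 0<\alpha<1 .
\end{equation}
In the \emph{ring model}, $U$ is uniform on $\{\theta=\theta_*\}$. In the \emph{annulus model}, $U$ is uniform on $L_\beta:=\{\pi/2\le\theta\le\pi-\beta\}$ with $0<\beta<\pi/2$. For $m\ge4$ let $\beta_m$ be the zero in $(0,\pi/2)$ of Eltzner's function
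\begin{equation}\label{eq:b}
b(\beta):=\frac\pi2+2(\pi-\beta)\sin^{m-1}\beta-3\cos\beta\sin^{m-2}\beta-3(\pi-\beta)\sin^{m-3}\beta .
\end{equation}
This zero is unique by Lemma \ref{lem:first}. It is called $\beta_{m,4}$ in \cite{E22}.

\begin{Theorem}[Eltzner's conjecture]\label{thm:conj}
Let $m\ge4$. If $\theta_*\ge r_{m,1}$ in the ring model, or $\beta\le\beta_m$ in the annulus model, then there is exactly one $\alpha\in(0,1)$ for which the Hessian of $F$ at $\mu$ vanishes. For this $\alpha$, the point $\mu$ is the unique Fr\'echet mean. Its order is $4$ if the inequality is strict and $6$ otherwise. For all other values of $\theta_*$ or $\beta$, no $\alpha$ makes $\mu$ a smeary local mean.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:order} the Hessian vanishes if and only if $\nu(B_1)=0$. In that case, by Lemma \ref{lem:first}, $\nu(B_2)$ has the sign of $\theta_*-r_{m,1}$ or of $\beta_m-\beta$, respectively. If this sign is negative, $\mu$ is a strict local maximum by Lemma \ref{lem:order}. If it is non-negative, Lemma \ref{lem:first} provides the unique $\alpha$, and $\mu$ is the unique mean by Lemma \ref{lem:rings} or Lemma \ref{lem:annulus}. The order is $4$ if $\nu(B_2)>0$. In the boundary cases it is $6$, by Lemma \ref{lem:quad}(iii) and Lemma \ref{lem:annulus}.
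\end{proof}

The deformation of the sphere proposed in \citet[Corollary 3.2]{E22} now applies in dimension four and to all orders.

\begin{Cor}
Let $m\ge4$ and let $\kappa$ be even with $4\le\kappa\le4\lfloor m/4\rfloor+2$. Then $\R^m$ carries a complete Riemannian metric, flat outside a compact set, for which some compactly supported smooth density has a unique Fr\'echet mean of order $\kappa$.
\end{Cor}

\begin{proof}
Take a smooth density on $\Ball r$ from Theorem \ref{thm:main} and fix $r<r'<\pi$. In polar coordinates on $\R^m$ use the metric $d\theta^2+f(\theta)^2g_{\Sp^{m-1}}$. Here $f$ is smooth, $f=\sin$ on $[0,r']$, $f\ge\sin$ on $[r',\pi]$, and $f(\theta)=\theta$ for $\theta\ge\pi$. Transfer the density to the isometric ball $\{\theta\le r\}$, and call the new Fr\'echet function $\widetilde F$. The map $\Pi:\R^m\to\Sp^m$ that replaces $\theta$ by $\min(\theta,\pi)$ is $1$-Lipschitz, so $\widetilde F\ge F\circ\Pi$. Equality holds for $\psi<r'-r$, since the shortest spherical geodesics from such a point to $\Ball r$ stay in $\Ball{r+\psi}$. The claim follows.
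\end{proof}

\begin{Theorem}[Curse of dimensionality]\label{thm:curse}
As $m\to\infty$,
\[
r_{m,1}=\frac\pi2+\frac{8}{\pi m}+O(m^{-2}),\qquad
r_{m,l}=\frac\pi2+\frac{h_l}{\sqrt m}+o(m^{-1/2})\quad\text{for fixed } l .
\]
Here $h_l$ is the largest zero of the $l$-th orthogonal polynomial of the standard normal law, so $h_1=0$, $h_2=1$, $h_3=\sqrt3$. In particular, for every $r>\pi/2$ and every even $\kappa\ge4$, a unique mean of order $\kappa$ with support in $\Ball r$ exists in all sufficiently high dimensions.
\end{Theorem}

\begin{proof}
See Appendix \ref{app:curse}.
\end{proof}

Theorem \ref{thm:main} concerns laws with a hole and smeariness in all directions. If either requirement is dropped, the order is unbounded in every dimension. Directional smeariness was constructed by \cite{TEH21}. \cite{P26} showed, for densities and local means, that its support threshold is $\pi/2$, with examples of order four.

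\begin{Prop}\label{prop:needed}
Let $m\ge2$ and let $\kappa\ge4$ be even.
\begin{enumerate}[(i)]
\item Some positive polynomial density on $\Sp^m$ has a unique mean of order $\kappa$ at $\mu$.
\item For every $r>\pi/2$, some law on $\Ball r$ has its unique mean at $\mu$, and the restriction of $F$ to a great $(m-1)$-sphere through $\mu$ has order $\kappa$ there.
\end{enumerate}
\end{Prop}

\begin{proof}
See Appendix \ref{app:needed}.
\end{proof}

\section{Consequences for Sample Means}\label{sec:cons}

Let $\widehat\mu_n$ be a measurable choice of a minimizer of the Fr\'echet function $F_n$ of $n$ independent copies of $X$. Limit theorems of the following type are known, see \cite{EH19}, \cite{T19} and \cite{N26}. In the presence of a hole the proof is short, so we include it.

\begin{Cor}\label{cor:clt}
Let $X$ be rotation symmetric with a hole and with unique mean $\mu$. Suppose that $F(\psi)=F(0)+a\psi^\kappa+O(\psi^{\kappa+2})$ with $a>0$ and $\kappa\ge2$. Then
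\[
n^{\frac1{2\kappa-2}}\log_\mu\widehat\mu_n\ \xrightarrow{\ \mathcal D\ }\ |Z|^{-\frac{\kappa-2}{\kappa-1}}Z,\qquad
Z\sim\mathcal N\Big(0,\ \frac{4\,\E[d(X,\mu)^2]}{m\,a^2\kappa^2}\,\mathrm{Id}_m\Big).
\]
Hence the rates that occur for such $X$ are exactly $n^{-1/2},n^{-1/6},n^{-1/10},\dots,n^{-1/(8\lfloor m/4\rfloor+2)}$.
\end{Cor}

\begin{proof}
Use normal coordinates at $\mu$ and put $x_n=\log_\mu\widehat\mu_n$. Then $x_n\to0$ almost surely by \cite{BP03}. On a small ball around $0$, every derivative of $F_n-F$ has mean zero and variance $O(1/n)$, uniformly. By Sobolev's inequality the Hessian of $F_n-F$ is uniformly $O_P(n^{-1/2})$ there. Since $\nabla F_n(x_n)=0$ for large $n$,
\[
\sqrt n\,\nabla F(x_n)=-\sqrt n\,\nabla F_n(0)+o_P(1)=\frac2{\sqrt n}\sum_{i=1}^n\log_\mu X_i+o_P(1).
\]
As $F$ is analytic near $0$, we have $\nabla F(x)=a\kappa|x|^{\kappa-2}x\,(1+o(1))$. The classical central limit theorem and the continuous mapping theorem give the limit. The list of rates follows from Lemma \ref{lem:order} and Theorem \ref{thm:main}.
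\end{proof}

\citet[Section 4.1]{E22} shows that finite sample smeariness can have arbitrarily large magnitude in the ring model, provided that the north pole is the unique global mean. This hypothesis can now be removed. Let $m\ge4$ and $\theta_*\ge r_{m,1}$, and let $\alpha_0$ be the weight from Theorem \ref{thm:conj}. For $\alpha<\alpha_0$ the law \eqref{eq:model} is a mixture of $\delta_\mu$ and the law with weight $\alpha_0$. Its unique mean is therefore $\mu$, with $\kappa=2$ and $a=1-\alpha/\alpha_0$. Corollary \ref{cor:clt} and Fatou's lemma give
\[
\liminf_{n\to\infty}\frac{n\,\E[d(\widehat\mu_n,\mu)^2]}{\E[d(X,\mu)^2]}\ge\Big(1-\frac{\alpha}{\alpha_0}\Big)^{-2},
\]
which is unbounded as $\alpha\uparrow\alpha_0$.

\appendix

\section{Moments, Sign Changes and Global Minima}\label{app}

Throughout, $J:=\lfloor m/2\rfloor$ and $w(\theta):=\sin^{m-1}\theta$. The Laplace--Beltrami operator $\Delta$ acts on a function $p\mapsto f(\ip pq)$ by
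\[
\Delta f=(1-t^2)f''-mtf'=f''-D(D+m-1)f,\qquad D:=t\frac d{dt}.
\]
On rotation symmetric functions of $\psi$ it acts by $\Delta u=(wu')'/w$.

\subsection{A Chebyshev System}

For $t>-1$ define
\begin{align*}
A_1(t)&:=4\int_0^\infty\!\!\int_0^\infty xy^{-1}e^{-x^2-y^2}\big(e^{-2txy}-1\big)\,dx\,dy,\\
A_j(t)&:=4\int_0^\infty\!\!\int_0^\infty xy^{2j-3}e^{-x^2-y^2-2txy}\,dx\,dy\qquad(j\ge2).
\end{align*}
These functions are analytic, decreasing and convex, and they are positive for $j\ge2$.

\begin{Lem}\label{lem:kernels}
We have $V_k=\spn\{1,A_1,\dots,A_k\}$. With $t=\cos\theta$,
\[
A_1=t\Phi'=-2\theta\cot\theta,\qquad A_2=\tfrac12\Phi''=\frac{1-\theta\cot\theta}{\sin^2\theta}.
\]
As $t\downarrow-1$, we have $A_j(t)\asymp(1+t)^{1/2-j}$ and $|A_j'(t)|\asymp(1+t)^{-1/2-j}$.
\end{Lem}

\begin{proof}
Expanding $e^{-2txy}$ gives, for $|t|<1$,
\begin{equation}\label{eq:series}
A_j(t)=\sum_n a_{j,n}\frac{(-2t)^n}{n!},\qquad a_{j,n}:=\Gamma\Big(\frac n2+1\Big)\Gamma\Big(\frac n2+j-1\Big).
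\end{equation}
The sum starts at $n=1$ for $j=1$ and at $n=0$ otherwise. The equation $(1-t^2)\Phi''-t\Phi'=2$, with $\Phi(0)=\pi^2/4$ and $\Phi'(0)=-\pi$, yields
\begin{equation}\label{eq:Phi}
\Phi(t)=\frac{\pi^2}4+\frac12\sum_{n\ge1}\Gamma\Big(\frac n2\Big)^2\frac{(-2t)^n}{n!}.
\end{equation}
Comparing coefficients gives $A_1=D\Phi$ and $2A_2=\Phi''$, and the differential equation then gives the closed form of $A_2$. Since $a_{j+1,n}=(\frac n2+j-1)a_{j,n}$, the function $A_{j+1}$ equals $(\frac12D+j-1)A_j$ up to a constant. Thus $1,A_1,\dots,A_k$ span the same space as $1,D\Phi,\dots,D^k\Phi$, which is $V_k$.

By the duplication formula, the coefficient of $(-t)^n$ in $A_j$ is $\sqrt\pi\,\Gamma(\frac n2+j-1)/\Gamma(\frac{n+1}2)\asymp n^{j-3/2}$. Comparison with the binomial series gives the growth estimates.
\end{proof}

\begin{Lem}\label{lem:cheb}
A non-trivial linear combination $f$ of $1,A_1,\dots,A_k$ has at most $k$ zeros in $(-1,\infty)$, counted with multiplicity.
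\end{Lem}

\begin{proof}
We use Laguerre's rule of signs \citep[Part V]{PS}. Let $h\not\equiv0$ be continuous on $(0,\infty)$ with at most $N$ sign changes. The rule says that $\int_0^\infty e^{-vz}h(z)\,dz$ has at most $N$ zeros, with multiplicity, on any open half-line of values $v$ on which it converges absolutely. (For the induction on $N$, multiply by $e^{vz_0}$, where $z_0$ is a sign change, differentiate in $v$ and apply Rolle's theorem.)

If only the constant term of $f$ is non-zero, there is nothing to prove. Otherwise, for a polynomial $P\ne0$ of degree at most $k-1$,
\[
f'(t)=-8\int_0^\infty\!\!\int_0^\infty x^2P(y^2)e^{-x^2-y^2-2txy}\,dx\,dy .
\]
The substitution $z=xy$, $s=y^{-2}$ gives
\[
f'(t)=-4\int_0^\infty e^{-2tz}z^2h(z^2)\,dz,\qquad h(v):=\int_0^\infty e^{-vs}P(1/s)e^{-1/s}\,ds .
\]
By the rule of signs $h$ has at most $k-1$ positive zeros. A second application shows that $f'$ has at most $k-1$ zeros in $(-1,\infty)$. Rolle's theorem completes the proof.
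\end{proof}

It follows that Hermite interpolation with $k+1$ conditions is uniquely solvable in $V_k$. Call the elements of $A_k+V_{k-1}$ \emph{monic of degree $k$}. For any $k\ge1$ points of $(-1,1]$, listed with multiplicity, there is thus exactly one monic function of degree $k$ vanishing at them. It has no further zeros, and it tends to $+\infty$ as $t\downarrow-1$ by Lemma \ref{lem:kernels}. Its sign on $(-1,1]$ is therefore determined by its zeros. Multiplicities always refer to the variable $t$.

\subsection{Iterated Laplacians of the Fr\'echet Function}

Put $\lambda_j:=2(j-1)(m+1-2j)$ and $\gamma_j:=2(m-1-2j)$. Then
\[
\lambda_1=0,\qquad \lambda_j>0\ \ (2\le j\le J),\qquad \gamma_j>0\ \ (1\le j<J),\qquad \gamma_J\in\{0,-2\}.
\]

\begin{Lem}\label{lem:rec}
There are constants $c_1,\dots,c_J>0$ such that the functions $B_j:=A_j-c_j$ satisfy, for $t>-1$,
\begin{align}
\Delta\Phi&=-(m-1)B_1,\qquad (\Delta-\lambda_j)B_j=-\gamma_jB_{j+1}\quad(1\le j<J),\label{eq:rec}\\
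(\Delta-\lambda_J)B_J&=H,\label{eq:top}
\end{align}
where $H$ is positive, non-increasing and convex. The functions $p\mapsto B_j(\ip pq)$, $j\le J$, are integrable with $\sigma(B_j)=0$, and \eqref{eq:rec} holds in the sense of distributions on all of $\Sp^m$. Moreover $c_1=\frac2{m-1}$, and $c_2=\frac{m-1}{m-3}$ if $m\ge4$.
\end{Lem}

\begin{proof}
We have $\Delta\Phi=2-(m-1)A_1$, which determines $c_1$. By \eqref{eq:series}, the coefficient of $(-2t)^n/n!$ in $\Delta A_j$ is
\begin{align*}
4a_{j,n+2}-n(n+m-1)a_{j,n}&=\big((2j+1-m)n+4(j-1)\big)a_{j,n}\\
&=\lambda_ja_{j,n}-\gamma_ja_{j+1,n},
\end{align*}
unless $j=1$ and $n=0$. In that case the coefficient is $4a_{1,2}=4$, which exceeds $-\gamma_1a_{2,0}$ by $2(m-1)$. Consequently
\[
(\Delta-\lambda_j)B_j=-\gamma_jA_{j+1}+\tau_j,\qquad \tau_1:=2(m-1),\quad \tau_j:=\lambda_jc_j\ \ (j\ge2).
\]
Define recursively $c_{j+1}:=\tau_j/\gamma_j>0$ for $j<J$. This gives \eqref{eq:rec} and \eqref{eq:top}, with $H=|\gamma_J|A_{J+1}+\tau_J$.

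At distance $\eps$ from $-q$, the function $B_j(\ip\cdot q)$ is $O(\eps^{1-2j})$ and its gradient is $O(\eps^{-2j})$. Hence it is integrable for $j\le J$. In Green's formula on the complement of the $\eps$-ball around $-q$, the boundary terms are $O(\eps^{m-1})$ for $\Phi$ and $O(\eps^{m-1-2j})$ for $B_j$. They tend to zero for $j<J$, so \eqref{eq:rec} holds distributionally. Testing with the constant $1$ gives $\sigma(B_j)=0$ by induction.
\end{proof}

\begin{Lem}\label{lem:order}
Let $\nu$ be rotation symmetric with a hole. Let $k$ be the first index $j\le J$ with $\nu(B_j)\ne0$, and put $k=J+1$ if there is none. Then $F$ is analytic near $\mu$, and
\[
F(\psi)=F(0)+a\psi^{2k}+O(\psi^{2k+2}),\qquad a\neq0 .
\]
The sign of $a$ is that of $(-1)^k\nu(B_k)$ if $k\le J$, and it is $(-1)^J$ if $k=J+1$.
\end{Lem}

\begin{proof}
The function $\Phi$ extends analytically to $(-1,\infty)$ by Lemma \ref{lem:kernels}. Because of the hole, $F$ is analytic near $\mu$, and $\Delta^jF(\mu)=\nu(\Delta^j\Phi)$. By Lemma \ref{lem:rec} there are $C_j>0$ with
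\begin{align*}
\Delta^j\Phi&\in(-1)^jC_jB_j+\spn\{B_1,\dots,B_{j-1}\}\qquad(j\le J),\\
\Delta^{J+1}\Phi&\in(-1)^JC_JH+\spn\{B_1,\dots,B_J\}.
\end{align*}
So $k$ is the first positive index with $\Delta^kF(\mu)\ne0$, and this number has the stated sign. Now $F$ is an even power series in $\psi$. If its first non-constant term is $a\psi^{2i}$, then $\Delta^jF(\mu)=0$ for $1\le j<i$, and $\Delta^iF(\mu)=a\prod_{j=1}^i2j(2j+m-2)$. Hence $i=k$.
\end{proof}

\subsection{The Extremal Measures}

Let $1\le l\le\lfloor m/4\rfloor$, so that $2l\le J$. The condition in Definition \ref{def:radii} says that $\nu(B_j)=0$ for $1\le j\le 2l$. Put $\mathbf B:=(B_1,\dots,B_{2l})$, and let $K_r$ be the convex hull of $\mathbf B([\cos r,1])$. It is the set of vectors $\nu(\mathbf B)$ for probability measures $\nu$ on $\Ball r$.

\begin{Lem}\label{lem:quad}
\begin{enumerate}[(i)]
\item The minimum $r_{m,l}$ exists and lies in $(\pi/2,\pi)$. It is attained by a rotation symmetric measure $\nu_l$ with exactly $l+1$ nodes $1=t_0>t_1>\dots>t_l=\cos r_{m,l}$.
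\item If $\nu$ is a rotation symmetric probability measure on $\Ball{r_{m,l}}$ with $\nu(B_j)=0$ for $j<2l$, then $\nu(B_{2l})\le0$, with equality only for $\nu=\nu_l$.
\item For $\nu_l$, the point $\mu$ is a local mean of order $4l+2$.
\item We have $r_{m,l}<r_{m,l+1}$ if $l<\lfloor m/4\rfloor$. For $r_{m,l}<r<\pi$, the origin is an interior point of $K_r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $I\subset(-1,1]$ be an interval. By the separation theorem, either $0$ is interior to the convex hull of $\mathbf B(I)$, or some non-zero $f\in\spn\{B_1,\dots,B_{2l}\}$ is non-negative on $I$. In the first case, $0$ is interior to the convex hull of finitely many points of $\mathbf B(I)$.

(i) For $I=(-1,1]$ the second case is impossible, because $\sigma(f)=0$. Hence $0\in K_r$ for some $r<\pi$. By weak compactness there is a least such $r=r_{m,l}$, with a corresponding rotation symmetric measure $\nu_l$. Since $B_1<0$ on $[0,1]$, we have $r_{m,l}>\pi/2$.

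For $I=[\cos r_{m,l},1]$ the first case is impossible, since the finitely many points could be moved slightly so as to avoid the left endpoint. So we obtain $f\ge0$ on $I$ with $\nu_l(f)=0$. Thus $\nu_l$ has finitely many nodes. They are zeros of $f$, and those in the interior of $I$ are at least double. If $l'$ nodes are different from $1$, then $2l'-1\le2l$ by Lemma \ref{lem:cheb}, so $l'\le l$.

Suppose that $l'<l$, or that $1$ is not a node. Let $g$ be the monic function with double zeros at these $l'$ nodes and, if $l'<l$, a simple zero at $1$. Then $g\in V_{2l}$ and $g\ge0$ on $(-1,1]$. This gives the contradiction $0=\nu_l(g)=\sigma(g)>0$. Finally, $\cos r_{m,l}$ is a node by minimality.

(ii) Let $g$ be monic of degree $2l$, with simple zeros at $t_0$ and $t_l$ and double zeros at $t_1,\dots,t_{l-1}$. Then $g\le0$ on $[t_l,1]$. Since $\sigma(g)=\nu_l(g)=0$, we have $g\in B_{2l}+\spn\{B_1,\dots,B_{2l-1}\}$. Therefore $\nu(B_{2l})=\nu(g)\le0$. In the case of equality, the nodes of $\nu$ are among $t_0,\dots,t_l$, and $\nu$ agrees with $\nu_l$ on $V_{2l}$. Interpolation at these points shows that the weights agree.

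(iii) If $2l=J$, apply Lemma \ref{lem:order}. If $2l<J$, let $g\ge0$ be monic of degree $2l+1$, with a simple zero at $t_0$ and double zeros at $t_1,\dots,t_l$. Then $\nu_l(B_{2l+1})=\nu_l(g)-\sigma(g)<0$, and Lemma \ref{lem:order} applies again.

(iv) The measure $\nu_{l+1}$ annihilates $B_1,\dots,B_{2l}$ and differs from $\nu_l$. By (ii) it is not supported in $\Ball{r_{m,l}}$. If $r>r_{m,l}$ and $0$ were not interior to $K_r$, we would obtain a non-zero $f\in V_{2l}$ with $f\ge0$ on $[\cos r,1]$ and $\nu_l(f)=0$. It would have double zeros at $t_1,\dots,t_l$ and a zero at $t_0$, contrary to Lemma \ref{lem:cheb}.
\end{proof}

The next lemma recovers the fourth order calculations of \cite{E22} in the form needed here.

\begin{Lem}\label{lem:first}
Let $m\ge4$. The function $G$ of \eqref{eq:G} is negative on $(0,r_{m,1})$ and positive on $(r_{m,1},\pi)$. The function $b$ of \eqref{eq:b} has exactly one zero $\beta_m$ in $(0,\pi/2)$, and $b(\beta)$ has the sign of $\beta_m-\beta$ on this interval.

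In the models \eqref{eq:model}, if $\nu(B_1)=0$, then $\nu(B_2)$ has the sign of $\theta_*-r_{m,1}$ or of $\beta_m-\beta$, respectively. If $\theta_*\ge r_{m,1}$ or $\beta\le\beta_m$, exactly one $\alpha\in(0,1)$ gives $\nu(B_1)=0$.
\end{Lem}

\begin{proof}
For $l=1$, the function $g$ from the proof of Lemma \ref{lem:quad}(ii) lies in $B_2+\R B_1$ and vanishes at $1$. We have $B_1(1)=-\frac{2m}{m-1}$ and $B_2(1)=-\frac{2m}{3(m-3)}$, so
\[
g=B_2-\frac{m-1}{3(m-3)}B_1,\qquad 3(m-3)\,g(\cos\theta)=G(\theta).
\]
This gives the sign of $G$. Differentiation shows that $Gw$ has the primitive
\[
\sin^{m-3}\theta\,\big(2\theta\sin^2\theta+3\sin\theta\cos\theta-3\theta\big),
\]
so $b(\beta)=\int_{\pi/2}^{\pi-\beta}Gw\,d\theta$. Thus $b$ decreases from $b(0)=\pi/2$ on $[0,\pi-r_{m,1}]$ and then increases to $b(\pi/2)=0$. This gives the sign of $b$. If $\nu(B_1)=0$, then $\nu(B_2)=\nu(g)=\alpha U(g)$, which has the asserted sign.

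Since $B_1(1)<0$, it remains to show that $U(B_1)>0$. The function $B_1$ is decreasing, and $\nu_1(B_1)=0$ forces $B_1(\cos r_{m,1})>0$. This settles the ring model. For the annulus, $w\,\Delta\Phi=(2\theta w)'$ shows that $U(B_1)$ is a positive multiple of
\[
\frac\pi2-(\pi-\beta)\sin^{m-1}\beta=b(\beta)+3\cos\beta\sin^{m-2}\beta+3(\pi-\beta)\cos^2\beta\sin^{m-3}\beta ,
\]
which is positive when $b(\beta)\ge0$.
\end{proof}

\subsection{From Local to Global Means}

Let $\eps_1,\dots,\eps_k$ be alternating signs, with $k\ge2$. We say that a measurable function $u$ on $(0,\pi)$ \emph{shows the pattern} $(\eps_1,\dots,\eps_k)$ if there are disjoint intervals $I_1<\dots<I_k$ such that $\eps_iu>0$ on a subset of $I_i$ of positive measure, for each $i$.

\begin{Lem}\label{lem:signs}
Let $u,v$ be integrable rotation symmetric functions on $\Sp^m$, with $u$ smooth near $\mu$. Suppose that $(\Delta-\lambda)u=-\gamma v$ in the sense of distributions, where $\lambda\ge0$ and $\gamma>0$. If $u$ shows the pattern $(\eps_1,\dots,\eps_k)$, then so does $v$. If in addition $u(\mu)=0$, then $v$ shows $(-\eps_1,\eps_1,\dots,\eps_k)$.
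\end{Lem}

\begin{proof}
On $(0,\pi)$ we have $(wu')'=w(\lambda u-\gamma v)$, and the right-hand side is integrable. After a change on a null set, $u$ is therefore $C^1$ on $[0,\pi)$, and $wu'$ extends to an absolutely continuous function on $[0,\pi]$. This function vanishes at $0$ by smoothness. It also vanishes at $\pi$, as one sees by testing the equation with the constant $1$.

Choose $\psi_i\in I_i$ with $\eps_iu(\psi_i)>0$, and let $(y_i,z_i)$ be the component of $\{\eps_iu>0\}\cap(0,\pi)$ containing $\psi_i$. These intervals are disjoint and ordered. Suppose that $\eps_i=+$, the other case being symmetric. Then $(wu')(y_i)\ge0\ge(wu')(z_i)$. If $v\le0$ almost everywhere on $(y_i,z_i)$, then $wu'$ is non-decreasing there and hence zero. So $u$ is a positive constant on $(y_i,z_i)$. This is impossible: since $k\ge2$, one of the endpoints lies in $(0,\pi)$, and $u$ vanishes there. The first claim follows.

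Now let $u(\mu)=0$, and assume that $\eps_1=+$. Then $u(y_1)=0$, even if $y_1=0$. So $u'(s)>0$ for some $s\in(y_1,z_1)$. As $(wu')(z_1)\le0$, the function $v$ is positive on a subset of $(s,z_1)$ of positive measure.

Let $\phi$ be the rotation symmetric solution of $\Delta\phi=\lambda\phi$ on $\{\psi<\pi\}$ with $\phi(0)=1$. It is positive, because $\lambda\ge0$. We have
\[
\big(w\phi^2(u/\phi)'\big)'=-\gamma w\phi v .
\]
If $v\ge0$ almost everywhere on $(0,s)$, then $u/\phi$ is non-increasing on this interval. This contradicts $u(0)=0<u(s)$. So $v$ is negative on a subset of $(0,s)$ of positive measure.
\end{proof}

For a rotation symmetric probability measure $\nu$ with a hole, and for $1\le j\le J$, define
\[
u_j(p):=\int B_j(\ip pq)\,d\nu(q).
\]
These functions are smooth near $\mu$, with $u_j(\mu)=\nu(B_j)$. By Lemma \ref{lem:rec} and Fubini's theorem they are integrable with mean zero, and in the sense of distributions
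\begin{equation}\label{eq:chain}
\Delta F=-(m-1)u_1,\qquad(\Delta-\lambda_j)u_j=-\gamma_ju_{j+1}\quad(j<J).
\end{equation}
If $-p$ is not in the support of $\nu$, then $u_J$ is smooth near $p$ and
\begin{equation}\label{eq:max}
(\Delta-\lambda_J)u_J(p)=\int H(\ip pq)\,d\nu(q)>0 .
\end{equation}
Since $\lambda_J\ge0$, the function $u_J$ has no positive local maximum at such a point.

\begin{Lem}\label{lem:criterion}
Let $1\le l\le\lfloor m/4\rfloor$, and let $\nu$ be rotation symmetric with a hole. Assume that
\begin{equation}\label{eq:hyp}
\nu(B_1)=\dots=\nu(B_{2l-1})=0,\qquad\nu(B_{2l})\ge0 .
\end{equation}
Then either $\mu$ is the unique Fr\'echet mean, or $u_J$ shows the pattern $(+,-,\dots,+,-)$ of length $2l+2$.
\end{Lem}

\begin{proof}
The function $F$ is continuous on $[0,\pi]$. By \eqref{eq:chain} it is $C^1$ on $(0,\pi)$, with
\[
(wF')(\psi)=-(m-1)\int_0^\psi wu_1=(m-1)\int_\psi^\pi wu_1 .
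\]
If $F'\ge0$ throughout, then $\mu$ is the unique mean, because $F$ is not constant near $\mu$ by Lemma \ref{lem:order}. Otherwise $F'(\psi)<0$ for some $\psi$, and then $u_1$ shows $(+,-)$.

Apply the second part of Lemma \ref{lem:signs} to $u_1,\dots,u_{2l-1}$ in turn. It follows that $u_{2l}$ shows the pattern $(-,+,\dots,+,-)$ of length $2l+1$. One more sign is gained as follows.
\begin{itemize}
\item If $u_{2l}(\mu)>0$, then $u_{2l}$ is positive near $\mu$.
\item If $u_{2l}(\mu)=0$ and $2l=J$, then $\Delta u_{2l}(\mu)>0$ by \eqref{eq:max}. So $u_{2l}(\psi)>0$ for small $\psi>0$.
\item If $u_{2l}(\mu)=0$ and $2l<J$, the second part of Lemma \ref{lem:signs} applies once more.
\end{itemize}
In the first two cases $u_{2l}$ shows the required pattern, and in the third case $u_{2l+1}$ does. The first part of Lemma \ref{lem:signs} carries the pattern to $u_J$.
\end{proof}

\begin{Lem}\label{lem:rings}
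Let $1\le l\le\lfloor m/4\rfloor$. Let $\nu$ be rotation symmetric and supported on $\mu$ and at most $l$ rings. If \eqref{eq:hyp} holds, then $\mu$ is the unique Fr\'echet mean.
\end{Lem}

\begin{proof}
Let $Z$ be the set of the numbers $\pi-\theta_i$, where the $\theta_i$ are the polar angles of the rings. If the claim fails, Lemma \ref{lem:criterion} gives points
\[
0<y_1<z_1<y_2<\dots<y_{l+1}<z_{l+1}<\pi
\]
outside $Z$ with $u_J(y_i)>0>u_J(z_i)$. As $|Z|\le l$, one of the $l+1$ intervals $[0,z_1],[z_1,z_2],\dots,[z_l,z_{l+1}]$ does not meet $Z$. On this interval $u_J$ is smooth and has a positive maximum, which is not attained at any $z_i$. This is a positive local maximum on the sphere, contrary to \eqref{eq:max}.
\end{proof}

\begin{Lem}\label{lem:annulus}
Let $m\ge4$. If $\nu(B_1)=0$ and $\nu(B_2)\ge0$ in the annulus model, then $\mu$ is the unique Fr\'echet mean. If $\nu(B_2)=0$, its order is $6$.
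\end{Lem}

\begin{proof}
Write $\nu=(1-\alpha)\delta_\mu+\varrho\,\sigma|_{L_\beta}$, and put $I:=\int_0^\pi w$. From $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ we get $I\ge\pi/m$. The condition $\nu(\Delta\Phi)=0$ reads
\[
m(1-\alpha)=\frac\varrho I\Big(\frac\pi2-(\pi-\beta)\sin^{m-1}\beta\Big).
\]
Hence $1-\alpha<\varrho/2$.

The function $u_J$ is continuous on $[0,\pi)$, because $B_J$ is integrable and the density on $L_\beta$ is bounded. By \eqref{eq:max}, its positive local maxima in $[0,\pi)$ lie in $[\beta,\pi/2]$. We claim that it has no negative local minimum in $(\beta,\pi/2)$. Since $\sigma(B_J)=0$,
\[
u_J(p)=(1-\alpha)B_J(\cos\psi)-\varrho\int_{\Sp^m\setminus L_\beta}B_J(\ip pq)\,d\sigma(q).
\]
For $\beta<\psi<\pi/2$ the point $-p$ is interior to $L_\beta$, so we may differentiate under the integral. The complement of $L_\beta$ contains the open northern hemisphere, which has mass $\frac12$ and Euclidean barycenter $s\mu$ for some $s\in(0,1)$. As $H$ is positive, convex and non-increasing, Jensen's inequality gives
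\begin{align*}
(\Delta-\lambda_J)u_J(p)&\le(1-\alpha)H(\cos\psi)-\frac\varrho2H(s\cos\psi)\\
&\le\Big(1-\alpha-\frac\varrho2\Big)H(\cos\psi)<0 .
\end{align*}
This proves the claim.

If $\mu$ is not the unique mean, Lemma \ref{lem:criterion} with $l=1$ gives $0<y_1<z_1<y_2<z_2<\pi$ with $u_J(y_i)>0>u_J(z_i)$. So $u_J$ has positive local maxima at some $s_1\in[0,z_1)$ and $s_2\in(z_1,z_2)$, and both lie in $[\beta,\pi/2]$. Its minimum on $[s_1,s_2]$ is negative and is attained in $(\beta,\pi/2)$, a contradiction.

Finally let $\nu(B_2)=0$. If $J=2$, the order is $6$ by Lemma \ref{lem:order}. If $J\ge3$, let $f$ be monic of degree $3$ with zeros $1$, $0$ and $-\cos\beta$. Then $f\le0$ on $L_\beta$ and $f\ge0$ elsewhere. Also $\varrho>1$, since $1=1-\alpha+\varrho\,\sigma(L_\beta)<\varrho$. Therefore
\[
\nu(B_3)=\nu(f)-\sigma(f)=(\varrho-1)\int_{L_\beta}f\,d\sigma-\int_{\Sp^m\setminus L_\beta}f\,d\sigma<0,
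\]
and the order is again $6$ by Lemma \ref{lem:order}.
\end{proof}

\subsection{Smooth Densities}

\begin{Lem}\label{lem:smooth}
Let $1\le l\le\lfloor m/4\rfloor$, $r_{m,l}<r<\pi$ and $\kappa\in\{4l,4l+2\}$. Some rotation symmetric $C^\infty$ density supported in $\Ball r$ has a unique mean of order $\kappa$ at $\mu$.
\end{Lem}

\begin{proof}
Let $\mathcal D$ be the set of rotation symmetric probability measures with a $C^\infty$ density supported in $\Ball r$. It is convex, and it is weakly dense among the rotation symmetric probability measures on $\Ball r$. Hence $\{\eta(\mathbf B):\eta\in\mathcal D\}$ is convex and dense in $K_r$. It therefore contains the interior of $K_r$, which is a neighborhood of $0$ by Lemma \ref{lem:quad}(iv).

Choose $\eta_n\in\mathcal D$ with $\eta_n\to\nu_l$ weakly. Put $v_n=(0,\dots,0,1/n)$ if $\kappa=4l$, and $v_n=0$ otherwise. With $\eps_n:=|v_n-\eta_n(\mathbf B)|^{1/2}+1/n\to0$, there is for large $n$ a measure $\xi_n\in\mathcal D$ such that
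\[
\xi_n(\mathbf B)=\eta_n(\mathbf B)+\frac{v_n-\eta_n(\mathbf B)}{\eps_n},
\]
because the right-hand side tends to $0$. The measures $\zeta_n:=(1-\eps_n)\eta_n+\eps_n\xi_n\in\mathcal D$ converge weakly to $\nu_l$ and satisfy $\zeta_n(\mathbf B)=v_n$.

Let $f_n$ and $f$ be the Fr\'echet functions of $\zeta_n$ and $\nu_l$, as functions of $\psi$. By Lemma \ref{lem:quad}(iii) we can fix $0<\delta<\pi-r$ with $f^{(4l+2)}>0$ on $[0,\delta]$. By equicontinuity, $f_n\to f$ uniformly on $[0,\pi]$, and all derivatives converge uniformly on $[0,\delta]$. So $f_n^{(4l+2)}>0$ on $[0,\delta]$ for large $n$. By Lemma \ref{lem:order}, the derivatives of $f_n$ at $0$ of orders $1,\dots,4l+1$ vanish, except that $f_n^{(4l)}(0)>0$ when $\kappa=4l$. Taylor's formula shows that the order is $\kappa$ and that $f_n>f_n(0)$ on $(0,\delta]$. By Lemma \ref{lem:rings} we have $f>f(0)$ on $[\delta,\pi]$, so $f_n>f_n(0)$ there for large $n$.
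\end{proof}

\subsection{Proof of Theorem \ref{thm:curse}}\label{app:curse}

Uniformly in $m$ and for small $\delta$,
\[
G\Big(\frac\pi2+\delta\Big)=-4+\frac\pi2(m-7)\delta+O(m\delta^2).
\]
For a large constant $C$ and large $m$, the function $G$ therefore changes sign between the two values $\delta=\frac8{\pi m}\pm Cm^{-2}$. This gives the expansion of $r_{m,1}$.

Now fix $l$. Let $P$ be monic of degree $2l$ with a zero of order $2l$ at $t=0$. For $0\le i<2l$ choose $P_i\in V_{2l-1}$ with $P_i(t)=t^i+O(t^{2l})$ as $t\to0$. These functions do not depend on $m$. By Lemmas \ref{lem:kernels} and \ref{lem:cheb}, on $(-1,1]$,
\[
0\le P(t)\le Ct^{2l}(1+t)^{-2l},\qquad |P_i(t)-t^i|\le CP(t),\qquad P(1)>0 .
\]
Under $\sigma$ the variable $t$ has density $O(\sqrt m)\,(1-t^2)^{m/2-1}$. Hence $\nu_l(P)=\sigma(P)=O(m^{-l})$. So the node $1$ has weight $O(m^{-l})$, and $\nu_l(P_i)=\sigma(P_i)$ gives
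\[
\nu_l(t^i)=\sigma(t^i)+O(m^{-l})\qquad(0\le i<2l).
\]
Delete the node $1$ and multiply the other nodes by $\sqrt m$. The result is a measure with $l$ atoms whose moments of orders $0,\dots,2l-1$ converge to those of the standard normal law.

The polynomial $\prod_{i=1}^l(y-\sqrt m\,t_i)$ is orthogonal to $1,y,\dots,y^{l-1}$ with respect to this measure. These relations form a linear system for its coefficients that involves only the above moments, and the limiting matrix is a non-singular Hankel matrix. So the polynomial converges to the $l$-th monic orthogonal polynomial of the normal law. Hence $\sqrt m\cos r_{m,l}=\sqrt m\,t_l\to-h_l$. The last assertion follows from Theorem \ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:needed}}\label{app:needed}

Let $0<\delta\le1$, and consider the integral operator with kernel $\Phi(\delta\ip pq)$ on a sphere $\Sp^k$, $k\ge1$. By the Funk--Hecke formula, the kernel $\ip pq^i$ acts on the spherical harmonics of degree $n$ as a scalar. This scalar is positive if $i-n$ is even and non-negative, and it is zero otherwise. The series \eqref{eq:Phi} converges absolutely on $[-1,1]$, and its $i$-th coefficient has sign $(-1)^i$. So the eigenvalue of the operator in degree $n$ is non-zero, with sign $(-1)^n$. Consequently, for any $p_0\in\Sp^k$, there are a polynomial $f$ of mean zero and an $\eps>0$ such that a random variable $Y$ with positive density $1+\eps f$ satisfies
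\begin{equation}\label{eq:poly}
\E\big[\Phi(\delta\ip pY)\big]=\text{const}+\eps\,(1-\ip p{p_0})^{\kappa/2}.
\end{equation}
Taking $k=m$, $\delta=1$ and $p_0=\mu$ proves (i).

For (ii) take $k=m-1$ and $\delta\le\frac12$. Write the points of $\Sp^m$ as $(\sin s,\,p\cos s)$ with $|s|\le\pi/2$ and $p\in\Sp^{m-1}$, in coordinates in which $\mu=(0,p_0)$. Let $X=(\pm\sqrt{1-\delta^2},\,\delta Y)$ with an independent fair sign. Then $X$ takes values in $\Ball{\pi/2+\arcsin\delta}$. We have $\Phi''=2A_2\ge2A_2(1)=\frac23$ on $(-1,1]$, and $|\Phi'|\le C$ on $[-\frac12,\frac12]$. Averaging over the sign and using $1-\cos s\le\sin^2s$, we get
\begin{align*}
F(s,p)&\ge\E\big[\Phi(\delta\cos s\,\ip pY)\big]+\frac{1-\delta^2}3\sin^2s\\
&\ge F(0,p)+\Big(\frac{1-\delta^2}3-C\delta\Big)\sin^2s .
\end{align*}
For small $\delta$ all minimizers therefore lie on the great sphere $\{s=0\}$, where $F$ is given by \eqref{eq:poly}. This proves (ii). \qed

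\end{document}
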